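\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{All isolated saddles are harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-constant harmonic function has no local extrema. We prove that for isolated critical points of analytic functions this is the only topological restriction. If $n\geq3$, every compact smooth domain with non-empty boundary in $S^{n-1}$ is the link of an isolated critical point of a harmonic polynomial on $\R^n$. This solves the local form of Rubel's problem, on characterising harmonic functions up to homeomorphism, for isolated critical points in every dimension. The same critical points occur for every linear elliptic equation of second order with smooth coefficients.
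\end{abstract}

\maketitle

\section{Introduction}

Eremenko, Jakobson and Nadirashvili showed in \cite{ejn} that every non-empty, antipodally symmetric system of disjoint circles on $S^2$ is, up to homeomorphism, the nodal set of a spherical harmonic. This describes the isolated critical points of homogeneous harmonic polynomials in three variables. It leaves open what happens in more variables, and what happens without homogeneity, when nothing forces the symmetry.

These questions belong to a problem of Rubel \cite[Problem 3.20]{cch}, who asked for a characterisation of harmonic functions on $\R^n$ up to homeomorphism; see \cite{eps} for its history. We study its local form. Two germs $f,g:(\R^n,0)\to(\R,0)$ are \emph{topologically equivalent} if $f=g\circ\Psi$ for a germ of a homeomorphism $\Psi$ of $(\R^n,0)$. In the plane every non-constant harmonic germ is equivalent to some $\re z^d$. Cheng \cite{cheng} stated that in any dimension a nodal set is locally modelled on a homogeneous harmonic polynomial, but the argument requires the leading term to have an isolated critical point \cite[Appendix]{kokarev}. The realisation theorems of Enciso and Peralta-Salas \cite{eps} and the recent examples of Koirala \cite{koirala} concern regular level sets. We know of no previous classification of isolated critical points for any $n\geq3$.

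By a \emph{domain} we mean a compact smooth submanifold $W\subset S^{n-1}$ of codimension zero with non-empty boundary. It may be disconnected and arbitrarily knotted. If a real analytic germ $f$ has an isolated critical point at the origin, the isotopy class of $\{f\leq0\}\cap S^{n-1}_\rho$ is the same for all small radii $\rho$. We call it the \emph{link} of $f$. It is a domain unless the origin is a local extremum, and its boundary is the link of the nodal set.

\begin{theorem}\label{thm:main}
Let $n\geq3$. For every domain $W\subset S^{n-1}$ there is a harmonic polynomial on $\R^n$ with an isolated critical point at the origin whose link is isotopic to $W$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq3$. A continuous germ $(\R^n,0)\to(\R,0)$ is topologically equivalent to a harmonic germ with an isolated critical point if and only if it is equivalent to a cone $|x|\varphi(x/|x|)$, where $\varphi:S^{n-1}\to\R$ is smooth, changes sign and has $0$ as a regular value. In particular, an isolated critical point of a real analytic function is equivalent to a harmonic one if and only if it is not a local extremum.
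\end{corollary}

The Laplacian plays no special role.

\begin{theorem}\label{thm:elliptic}
Let $\mathcal L$ be a linear elliptic operator of second order with smooth real coefficients near $0\in\R^n$, $n\geq3$. Every cone as in Corollary \ref{cor} is topologically equivalent to a local solution of $\mathcal Lu=0$ with an isolated critical point at the origin.
\end{theorem}

It follows that homogeneous models do not suffice in any dimension $n\geq3$, even topologically. Let $W$ be bounded by round spheres, arranged so that the adjacency tree of the components of $S^{n-1}\setminus\partial W$ has no non-trivial automorphism. In a homogeneous model, $x\mapsto-x$ would preserve every nodal domain, including the contractible ones at the leaves. This contradicts the Borsuk--Ulam theorem. Non-isolated critical points and the global form of Rubel's problem are not treated here.

The proof uses several known ideas. Akbulut and King \cite{ak} realised knots by real algebraic singularities by removing balls from a Seifert manifold and thickening an algebraic spine for one sign of a parameter. Step 2 below is a harmonic substitute for this. Bode \cite{bode} realised all links in $S^3$ by semiholomorphic polynomials. We use his radial rescaling of families of complex polynomials, and his device of an odd term that resolves the two halves of a symmetric singular object differently. Passing from planar harmonic polynomials to higher dimensions by rescaling, and producing them by uniformisation, appear in \cite{ejn}; see also \cite{lewy}.

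Section \ref{sec:back} fixes conventions and proves some general lemmas. Section \ref{sec:outline} summarises the construction, and Section \ref{sec:steps} carries out its first four steps. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:elliptic} in Section \ref{sec:elliptic}.

\section{Background}\label{sec:back}

Put $m=n-1$ and write $\R^n=\C\times\R^{m-1}$, with coordinates $(z,w)$. Let $D$ be the closed unit ball of $\R^{m-1}$ and $B=\partial D$. We regard $\C\times B$ as a family of planes, called \emph{fibres}. When $n=3$, the base $B$ consists of two points and a ball in $B$ is a single point.

A real function is \emph{regular} if $0$ is a regular value. By the disc theorem, changing the identification of a sphere with $S^m$ changes the isotopy class of a domain at most by a reflection. Reflections preserve harmonicity, so we need not keep track of such identifications.

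The first lemma is well known, cf.\ \cite{king}.

\begin{lemma}\label{lem:cone}
An analytic germ $f$ with an isolated critical point is topologically equivalent to $|x|\varphi(x/|x|)$ for every regular $\varphi$ such that $\{\varphi\leq0\}$ is isotopic to the link of $f$.
\end{lemma}

\begin{proof}
By curve selection \cite[\S\S2--3]{milnor}, on a small punctured ball $df$ and $d|x|$ are independent along $f^{-1}(0)$, and elsewhere $df/f$ is not a negative multiple of $d|x|$. A partition of unity gives a vector field $\xi$ with $\xi f=f$ and $\xi|x|>0$, and with $\xi|x|\leq|x|$ on $f^{-1}(0)$. Its flow identifies $f$ with the cone on its restriction to a small sphere. Regular functions with the same signs differ by a positive factor, which a radial homeomorphism absorbs.
\end{proof}

Let $\overline\C$ be the disc obtained by adding a circle at infinity to $\C$. A closed set $X\subset\C\times B$ is \emph{admissible} if it extends to a smooth domain $\overline X\subset\overline\C\times B$ that meets the boundary transversally in $E\times B$, where $E$ is a union of arcs. As for braids, we define its \emph{closure} to be
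\[
\overline X\cup(E\times D)\subset\partial(\overline\C\times D)=S^m,
\]
with corners rounded. A smooth deformation of admissible sets induces an isotopy of their closures. If $P(z,w)$ is a smooth family of monic polynomials and $\im P$ is regular, then $\{\im P\leq0\}$ is admissible.

A domain is \emph{$W$ with bubbles} if, after an isotopy, it agrees with $W$ near $\partial W$ and each of its other boundary components bounds a smooth ball disjoint from $\partial W$. \emph{Adding a tube} means ambient surgery on the boundary along an arc that meets the boundary only at its ends.

\begin{lemma}\label{lem:tubes}
Let $W'$ be $W$ with bubbles. Add disjoint tubes to $W'$, and regard them as edges between the components of $\partial W'$. If this graph is a forest, each of whose trees contains exactly one component of $\partial W$, then the result is isotopic to $W$.
\end{lemma}

\begin{proof}
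An innermost ball together with one of its tubes is a finger attached to another component. Retract it by an ambient isotopy, carrying the other tubes along, and use induction.
\end{proof}

A \emph{covering} is a smooth map $\Pi:\C\times B\to\C$ with the following properties. For large $|z|$ it is a polynomial in $z$ with constant leading coefficient. It has finitely many disjoint smooth sections $c_i(w)$ of fibrewise critical points, near which it is holomorphic in $z$ with $\partial_z^2\Pi\neq0$. Everywhere else it is an orientation-preserving local diffeomorphism on each fibre. We write the critical values as
\[
\delta_i(w)=\Pi(c_i(w),w)=f_i(w)+\rmi y_i(w).
\]
Note that $\re\Pi$ is regular if and only if every $f_i$ is regular. The next two lemmas also hold with additional parameters.

\begin{lemma}\label{lem:unif}
After a fibrewise isotopy of $\C\times B$, a covering becomes a smooth family of monic polynomials.
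\end{lemma}

\begin{proof}
The Beltrami coefficient $\mu=\partial_{\bar z}\Pi/\partial_z\Pi$ is smooth and compactly supported, with $|\mu|<1$. The solutions $\chi=z+O(1/z)$ of $\partial_{\bar z}\chi=\tau\mu\,\partial_z\chi$, $\tau\in[0,1]$, are diffeomorphisms that depend smoothly on $(w,\tau)$ \cite{ab,es}. For $\tau=1$ the map $\Pi\circ\chi^{-1}$ is a polynomial in $z$, and a constant linear change of $z$ makes it monic.
\end{proof}

We orient the level curves of $\im\Pi$ in each fibre so that $\re\Pi$ increases, and call them \emph{horizontal}.

\begin{lemma}\label{lem:shear}
Let $s_i:B\to\R$ be smooth, with $f_i+s_i<f_j+s_j$ at every $w$ for which a horizontal arc leads from $c_i$ to $c_j$. Then there is a compactly supported real function $s$, equal to $s_i(w)$ near $c_i$, such that $\Pi+\tau s$ is a covering with the same critical points for all $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
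We need $\re\Pi+s$ to have positive derivative along horizontal curves, which is a convex condition. One level set $\{\im\Pi(\cdot,w_0)=y_0\}$ is a finite graph, and on it the hypothesis lets us choose $s$ edge by edge. Extend it with compact support and with $s=s_i$ near every $c_i$. The condition then holds on the level sets with $(w,y)$ near $(w_0,y_0)$. For large $|y|$ take $s=0$. Patch these choices with a partition of unity in $(w,\im\Pi)$.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $\Pi$ be a covering, and let $C\subset\C\times B$ be an admissible smooth bundle of half-planes $C_w$. Suppose that there is $p\in B$ with the following properties: no $\delta_i(-p)$ lies in $C_{-p}$, and whenever $\delta_i(w)\in\partial C_w$, we have $w\neq p$ and $\delta_i$ leaves $C$ transversally as $w$ moves radially away from $p$. Then the closure of $X=\{(z,w):\Pi(z,w)\in C_w\}$ is a disjoint union of smooth balls.
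\end{lemma}

\begin{proof}
The fibre $\overline X_p$ is a union of discs, since its complement has no bounded component. Hence $\overline X$ is a union of balls over a small ball $B_0$ around $p$. Let $B_2$ be a small ball around $-p$ and $B_1$ the complementary ball.

Over $B_1\setminus B_0$ the radial field lifts to a field that points out of $\overline X$ along $\partial X$. Indeed, at the points $c_i$ every lift does so, and elsewhere we can add a vector tangent to the fibre. The flow of this lift shows that passing from $B_0$ to $B_1$ only adds a collar.

Over $B_2$ the set $\overline X$ consists of pieces $H\times B_2$, where $H$ is a half-disc with an arc $E$ at infinity. Each $(H\times B_2)\cup(E\times D)$ is a ball, attached along the disc $(H\times\partial B_2)\cup(E\times B_1)$. Such attachments do not change the diffeomorphism type.
\end{proof}

In particular, taking $\Pi=z$, the closure of $C$ is a ball.

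\section{An outline of the construction}\label{sec:outline}

In a thin horn $|z|\lesssim|w|^e$ the Laplacian is dominated by $\Delta_z$. The imaginary part of a polynomial that is holomorphic in $z$ is therefore almost harmonic there, whatever its dependence on $w$. Two obstacles remain. The nodal set in each fibre has no closed curves, so $W$ has to be put in a special position. Moreover, $|w|$ is not a polynomial, so the family of polynomials has to be even, and this produces an unwanted second copy of $W$. We proceed as follows.

\begin{description}
\item[Step 1] Find a covering $\Pi$ for which the closure of $\{\re\Pi\leq0\}$ is $W$ with bubbles. It is a perturbed composition of Chebyshev polynomials.
\item[Step 2] Move the critical values of $\Pi$ and compose with real quadratic polynomials. This cuts the negative side into nodal domains that are balls, and leaves the positive side intact. The sublevel set at a small height $t$ is now $W$ with bubbles for $t>0$, and a union of balls for $t<0$.
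\item[Step 3] Add tubes, independently for the two signs of $t$, to obtain $W$ for $t>0$ and a single ball for $t<0$.
\item[Step 4] Combine the two signs in an even polynomial $G(z,w,t)$.
\item[Step 5] Rescale $G$ into the horn, put $t=|w|$, and correct the result to a harmonic polynomial.
\end{description}

\section{The individual steps}\label{sec:steps}

\subsection{A grid of nodal domains (Step 1)}

Let $T$ be the Chebyshev polynomial of degree $N$, so that $T(\cos\theta)=\cos N\theta$. Fix $\lambda>2\sqrt m$ and define
\begin{equation}\label{eq:F}
z_0=z,\qquad z_k=T(z_{k-1})-\lambda w_k\quad(1\leq k<m),\qquad F=T(z_{m-1}).
\end{equation}
All fibrewise critical values of $F$ are real. Choose $A$ so large that for $w\in D$ and $|z|\geq A$ the leading term dominates $F$ and $\partial_zF$. Let $\psi$ be a smooth convex function that vanishes on $[0,A]$ and has $\psi'>0$ beyond. The sphere
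\[
M=\{|w|^2+\psi(|z|)=1\}
\]
consists of $\{|z|\leq A\}\times B$ and a copy of $S^1\times D$, so it is a model of $\partial(\overline\C\times D)$. Let $u_0=\im F|_M$, and let $Z\subset M$ be the set of fibrewise critical points. The function $u_0$ is regular away from $Z$.

\begin{lemma}\label{lem:grid}
There is a chart $x=(x_0,\dots,x_{m-1})$ of $M$ with image $(0,N)^m$ in which $u_0$ is $\prod_k\sin\pi x_k$ times a smooth positive function. In this chart $Z$ is the union of the faces of the integer grid of codimension at least two, and the projection to $B$ is an immersion on each such open face.
\end{lemma}

\begin{proof}
On the open subset of $\R^n$ where $\im z>0$ and no $z_k$ lies in $\R\setminus(-1,1)$, write $z_k=\cos(a_k-\rmi b_k)$ with $a_k\in(0,\pi)$ and $b_0>0$. Then \eqref{eq:F} reads
\begin{align*}
\sin a_k\sinh b_k&=\sin Na_{k-1}\sinh Nb_{k-1},\\
\lambda w_k&=\cos Na_{k-1}\cosh Nb_{k-1}-\cos a_k\cosh b_k.
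\end{align*}
Hence $(a,b_0)\in(0,\pi)^m\times(0,\infty)$ are coordinates on this set, and $\im F$ is $\prod_k\sin Na_k$ times a positive function.

Fix $a$ and let $b_0$ increase. Then $|z|$ increases to infinity and no $|b_k|$ decreases. With $\alpha=Na_{k-1}$ and $S=\sinh^2Nb_{k-1}$ we have
\begin{align*}
\lambda w_k&=\cos\alpha\sqrt{1+S}-\cot a_k\sqrt{\sin^2a_k+S\sin^2\alpha},\\
2\lambda\frac{\partial w_k}{\partial S}&=\frac{\cos\alpha}{\sqrt{1+S}}-\frac{\sin^2\alpha\,\cot a_k}{\sqrt{\sin^2a_k+S\sin^2\alpha}}.
\end{align*}
Both expressions have the sign of $\cos\alpha-\cos a_k$. This is clear if $\sin\alpha=0$. Otherwise both decrease strictly in $\cos a_k$ and vanish at $\cos a_k=\cos\alpha$. So no $w_k^2$ decreases. For the first $k$ with $w_k\neq0$ we have $\sin Na_l\neq0$ for all $l<k-1$, and hence $\partial w_k^2/\partial b_0>0$.

At $b_0=0$ we have $|z|\leq1$ and $|w|<1$. Each $b_0$-curve therefore meets $M$ exactly once, and transversally, so $x=Na/\pi$ is a chart.

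Finally, $\partial_zF=\prod_kT'(z_k)$. The factor $T'(z_k)$ vanishes exactly if $x_k$ and some earlier $x_l$ are integers. Along a face of codimension $r\geq2$ the local degree of $F$ is thus the constant $\mu=2^{r-1}$. Solving $\partial_z^{\mu-1}F=0$ expresses $z$ locally as a function of $w$ on that face.
\end{proof}

\begin{lemma}\label{lem:cubical}
For large $N$ there is a regular function $g:M\to[-1,1]$, equal to $1$ outside $[5,N-5]^m$, such that $\{g\leq0\}$ is isotopic to $W$ and the following hold.
\begin{enumerate}
\item $g=\pm1$ at integer points, and $\partial_kg=0$ where $\dist(x_k,\Z)\leq1/4$.
\item On each unit cube, $g$ is non-decreasing in each coordinate as one moves from the even vertex (all coordinates even) to the odd vertex (all coordinates odd).
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $W$ as a compact subset $\{f\leq0\}$ of $\R^m$ with $f$ regular, and dilate it by a large factor. Let $V_0$ be the union of the closed cubes of the lattice $2\Z^m$ that meet $W$, and let $V=V_0+[-\frac12,\frac12]^m$. Let $g$ be the convolution of $1-2\cdot\mathbf 1_V$ with a product kernel whose factors are positive exactly on $(-\frac14,\frac14)$. Then (1) and (2) hold. On each unit cube $g$ is a monotone multi-affine function of $m$ smoothed step functions, so $dg\neq0$ wherever $|g|<1$.

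The zeros of $(1-\tau)f+\tau g$, $\tau\in[0,1]$, lie within a bounded distance of $\partial W$. Because of the dilation, some $\pm\partial_kf$ is positive on a large ball around such a zero. Near the zero, $V$ is then closed under translation in the direction $\mp e_k$, so $\pm\partial_kg\geq0$. Thus all these functions are regular. Translate by an even vector and take $N$ large.
\end{proof}

We will use the following observation. Let $v$ equal $1$ outside a compact part of the chart, and suppose that
\begin{equation}\label{eq:star}
\text{at every zero of $v$ there is a $k$ with $\dist(x_k,\Z)>1/4$ and $\partial_kv\neq0$.}
\end{equation}
Then $u_0+\varepsilon v$ is regular for small $\varepsilon>0$. Outside the compact part this holds because $F$ has real critical values. Inside it, consider a zero of $u_0+\varepsilon v$. If $|v|$ is small there, take $k$ as in \eqref{eq:star}. Then $\partial_ku_0=O(u_0)$, and $\partial_k(u_0+\varepsilon v)=\varepsilon(\partial_kv+O(v))\neq0$. Otherwise some $x_k$ is close to an integer $l$, and
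\[
(x_k-l)\,\partial_k(u_0+\varepsilon v)=-\varepsilon(v+o(1))\neq0.
\]
The argument is uniform in compact families of $v$, and it allows us to multiply $u_0$ by a positive function in a compact part of the chart.

\begin{lemma}\label{lem:bubbles}
For small $\varepsilon>0$ the domain $\{u_0+\varepsilon g\leq0\}$ is $W$ with bubbles.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the union of the closed unit cubes on which $g$ is not constant. The zero set misses $\partial\mathcal M$. Outside $\mathcal M$ it bounds some components of $\{\pm u_0\geq\varepsilon\}$. These are closures of bundles of half-planes, since $F$ has real critical values, so they are balls. It remains to deform the zero set inside $\mathcal M$ to $\{g=0\}$.

By the observation we may replace $u_0$ on $\mathcal M$ by $u_1=(1+\chi)\prod_k\operatorname{s}(x_k)$, defined as follows. The function $\operatorname{s}$ has the signs of $\sin\pi x$, equals $\pm1$ where $\dist(x,\Z)\geq1/8$, and has non-zero derivative elsewhere. In a cube of $\mathcal M$ with $u_0<0$ let $p$ be the point at distance $3/16$ from the even vertex in each coordinate; if $u_0>0$, use the odd vertex. We choose $\chi\geq0$ supported in the interior of the cube and non-increasing along rays from $p$, with negative radial derivative at all points other than $p$ where $|\prod\operatorname{s}(x_k)|=1$.

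Now $u_1$ and $g$ have the same sign at $p$. Along rays from $p$ they are monotone in the same direction, and $u_1$ has non-zero derivative. So $(1-\tau)u_1+\varepsilon g$ is regular in the open cubes for all $\tau\in[0,1]$. At a zero on a face we have $g=0$, and $g$ has a non-zero derivative tangent to that face. This gives the required isotopy.
\end{proof}

\begin{proposition}\label{prop:cover}
There is a covering $\Pi$ such that $\re\Pi$ is regular and the closure of $\{\re\Pi\leq0\}$ is $W$ with bubbles.
\end{proposition}

\begin{proof}
Call a function \emph{flat} near a set if it is locally independent of $z$ there. We first approximate $g$ by a function $h$ that is flat near $Z$. Start with $h=g$ and treat the open faces $\Gamma\subset Z$ in order of increasing dimension. By induction $h$ is flat near $\partial\Gamma$. Since $\Gamma$ immerses in $B$, both $h|_\Gamma$ and a partition of unity on $\Gamma$ extend locally to functions of $w$. This yields a flat function $h'$ near $\Gamma$ that equals $h$ on $\Gamma$ and near $\partial\Gamma$. Add to $h$ the difference $h'-h$, cut off in the normal coordinates at a small distance $\rho$. The change and its derivatives tangent to $\Gamma$ are $O(\rho)$.

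Thus $h-g$ is small, and so is $\partial_k(h-g)$ where $\dist(x_k,\Z)\geq1/4$. Hence all convex combinations of $g$ and $h$ satisfy \eqref{eq:star}, and Lemma \ref{lem:bubbles} holds for $h$. As $u_0$ is regular away from $Z$, we may also cut $h$ off so that it vanishes for $|z|\geq A$.

Next define $F_\eta$ by adding $\rmi\eta^{m-k}$ to the formula for $z_k$ in \eqref{eq:F}, $1\leq k<m$. If $T'(z_l)=0$, then $\im z_k=\eta^{m-k}(1+O(\eta))\neq0$ for all $k>l$. So for small $\eta>0$ all critical points of $F_\eta$ are simple for every $w\in D$, and they form smooth sections. For small $\varepsilon$ and then small $\eta$, the map $\Pi=-\rmi F_\eta+\varepsilon h$ has the required properties.
\end{proof}

\subsection{Cutting the domain into balls (Step 2)}\label{sec:cut}

Multiplying $\Pi$ by a positive constant and adding an imaginary one, we may assume that $1\leq y_i\leq2$. By compactness there is $r>0$ such that $\re\Pi$ increases by at least $2r$ along every horizontal arc between critical points. If such an arc leads from $c_i$ to $c_j$, then
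\begin{equation}\label{eq:gap}
f_i\leq-r\quad\text{or}\quad f_j\geq r.
\end{equation}

\begin{lemma}\label{lem:stars}
There are smooth functions $q_0,\dots,q_K$ on $B$ and subsets $S_i\subset\{0,\dots,K\}$ such that the sets $U_k=\{q_k\leq0\}$ have the following properties.
\begin{enumerate}
\item[(a)] If $k\in S_i$, $l\notin S_i$ and $U_k\cap U_l\neq\emptyset$, then $l<k$. If $U_k$ meets $\{f_i\leq-r\}$, then $k\in S_i$. If it meets $\{f_i\geq r\}$, then $k\notin S_i$.
\item[(b)] For every non-empty index set $\sigma$ there is $p_\sigma\in B$ such that $U_\sigma=\bigcap_{k\in\sigma}U_k$ misses $-p_\sigma$. At every zero of $q_l$ in $U_\sigma$, the radial derivative of $q_l$ away from $p_\sigma$ is defined, and it is positive for $l\in\sigma$ and negative for $l\notin\sigma$.
\item[(c)] Near $\{\min_{k\in S_i}q_k=0\}$ there is a vector field $Y_i$ with $Y_iq_k>0$ at the zeros of $q_k$, $k\in S_i$. The set $\bigcup_{k\in S_i}U_k$, with corners rounded along $Y_i$, is carried to $\{f_i\leq0\}$ by an isotopy supported in $\{|f_i|<r\}$.
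\end{enumerate}
\end{lemma}

\begin{proof}
Identify $B$ radially with the boundary of a simplex. Subdivide it into very small simplices of uniformly bounded shape, with no vertex at a zero of an $f_i$. List the barycentres $v_0,\dots,v_K$ of all simplices in order of decreasing dimension, and let $\mu_k$ be the barycentric coordinates of the barycentric subdivision. Let $q_k$ be a close mollification of $\frac1{2m}-\mu_k$. Put $k\in S_i$ if $f_i<0$ at all vertices of the $k$th simplex.

Each $U_k$ lies in the open star of $v_k$. These stars are small, two of them meet only if their simplices are incident, and $S_i$ indexes a subcomplex. This gives (a).

If $U_\sigma\neq\emptyset$, then $\sigma$ spans a simplex of the barycentric subdivision, and we take $p_\sigma$ to be its barycentre. In the star of this simplex each $\mu_l$ is affine along rays from $p_\sigma$. Its initial value exceeds $1/m$ for $l\in\sigma$ and is $0$ otherwise. This gives (b).

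For (c), call a Lipschitz function regular if near each zero it has a uniformly positive derivative along some smooth vector field. Mollification turns homotopies of such functions into smooth regular homotopies. The piecewise linear interpolant of $f_i$ is close to $f_i$ in the Lipschitz norm. Deform its vertex values, keeping their signs, to $1$ and $-1/m$. The result is negative at $v_k$ exactly for $k\in S_i$. Then deform it linearly to $\frac1{2m}-\max_{k\in S_i}\mu_k$.

In these two homotopies every zero lies in an open simplex, of the first and second subdivision respectively, with vertices of both signs. The function increases strictly when the coordinates of the negative vertices are scaled down. This direction is tangent to the open simplex, so it works in all adjacent simplices as well. Hence the homotopies are regular, with zeros near $\{f_i=0\}$. At the end, the same directions patch together to give $Y_i$.
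\end{proof}

For a small $\kappa>0$ define
\[
\zeta_0=\zeta+\kappa q_0(w),\qquad\zeta_k=\zeta_{k-1}^2+\kappa q_k(w),\qquad Q(\zeta,w)=\zeta_K^2.
\]
The polynomial $Q$ is monic in $\zeta$, has real critical values, and satisfies
\[
\im Q=2^{K+1}\im\zeta\prod_k\re\zeta_k.
\]
Each choice of signs for $\im\zeta,\re\zeta_0,\dots,\re\zeta_K$ defines a \emph{chamber} $C$, which $Q$ maps fibrewise biholomorphically onto the upper or lower half-plane. So $C^t=C\cap\{|\im Q|\geq|t|\}$ is an admissible bundle of half-planes for $t\neq0$. Let $\Omega$ be the chamber in which all signs are positive.

We now place the critical values of $\Pi$ among the chambers. Choose smooth functions $\gamma_i:B\to[2^{-K-1},2]$ with
\[
2^k\gamma_i>1\ \text{ on $U_k$ for }k\in S_i,\qquad 2^k\gamma_i<1\ \text{ on $U_k$ for }k\notin S_i,
\]
and with $\gamma_i=2$ on $\{f_i\leq-r\}$ and $\gamma_i=2^{-K-1}$ on $\{f_i\geq r\}$. These conditions are convex, and by (a) they can be met locally by constants. In view of \eqref{eq:gap}, Lemma \ref{lem:shear} applies to $\eta\Pi$ and $s_i=\kappa^{\gamma_i}$ for every $\eta>0$. It gives a covering $\Pi'$ with critical values
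\[
\delta_i'=\kappa^{\gamma_i}+\eta\delta_i.
\]
We write $Q\circ\Pi'$ for the fibrewise composition.

\begin{proposition}\label{prop:cut}
Choose $\kappa$ and then $\eta$ sufficiently small. For small $t\neq0$ the function $\im Q\circ\Pi'-t$ is regular. The closure of $\{\im Q\circ\Pi'\leq t\}$ is $W$ with bubbles if $t>0$, and a disjoint union of balls if $t<0$.
\end{proposition}

\begin{proof}
First evaluate the $\zeta_k$ at the real point $\zeta=\kappa^{\gamma_i(w)}$. Outside $U_k$ we have $\zeta_k\geq\kappa q_k>0$. On $U_k$ with $k\notin S_i$, induction gives $\zeta_l=\kappa^{2^l\gamma_i}(1+o(1))$ for $l\leq k$, so again $\zeta_k>0$. In general, $\zeta_k-\kappa q_k$ and its first derivatives are $O(\kappa^{\min(2,2^k\gamma_i)}|\log\kappa|)$. For $k\in S_i$ it follows that $\zeta_k/\kappa\to q_k$ in $C^1$ near $U_k$.

Consequently, at $\zeta=\delta_i'(w)$ the quantities $\im\zeta$ and $\re\zeta_k$, $k\notin S_i$, are positive, and
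\begin{equation}\label{eq:onDelta}
\im Q(\delta_i'(w),w)=\eta\,E_i(w)\prod_{k\in S_i}\tilde q_{ik}(w).
\end{equation}
Here $\tilde q_{ik}$ has the sign of $\re\zeta_k$ and is $C^1$-close to $q_k$, while $E_i$ converges in $C^1$ to a positive function as $\eta\to0$.

Suppose that $\delta_i'(w)$ lies in a chamber $C\neq\Omega$, and let $\sigma$ be the set of $k$ with $\re\zeta_k<0$ on $C$. Then $\sigma\neq\emptyset$ and $w$ is close to $U_\sigma$. By (b), every small factor $|\tilde q_{il}|$ has radial derivative at most $-c<0$ with respect to $p_\sigma$. The other factors in \eqref{eq:onDelta} have bounded logarithmic derivatives. So $|\im Q(\delta_i')|$ has negative radial derivative wherever it is at most $t_0\eta$, for some $t_0>0$ independent of $\eta$. Lemma \ref{lem:balls} shows that for $0<|t|\leq t_0\eta$ the closure of the preimage of $C^t$ is a union of balls. This settles the case $t<0$.

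The same computation with $Y_i$ shows that $\delta_i'$ is transverse to $\partial\Omega^t$ for $0<t\leq t_0\eta$. By (c), an isotopy supported in $\{|f_i|<r\}$ carries $\{w:\delta_i'(w)\in\Omega^t_w\}$ to $\{f_i\geq0\}$. It remains to deform the preimage of $\Omega^t$ to $\{\re\Pi\geq0\}$, and for this we may take $t=t_0\eta$.

The real points at which all $\zeta_k$ are positive form a half-line. On it $\prod\zeta_k$ has positive derivative and grows from $0$ to $\infty$. Hence, for small $\eta$, the part of $\Omega^t$ in the strip $\eta/2\leq\im\zeta\leq3\eta$ has the form $\{\re\zeta\geq b(\im\zeta,w)\}$. This strip contains all $\delta_i'$.

Remove from $\overline\C$ a left half of the strip that contains the $\delta_i'$ and this graph. What is left of $\partial\Omega_w^t$ is a pair of disjoint arcs in a disc. The diffeomorphism group of a disc relative to its boundary is contractible \cite{smale}, so these arcs can be straightened simultaneously for all $w$. Without crossing any critical value, we may therefore assume that the same description holds in the whole plane, with $b=0$ for large $|\im\zeta|$. The preimage is now $\{\phi\geq0\}$, where
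\[
\phi=\re\Pi'-b(\im\Pi',w).
\]

Compose each $f_i$ with the isotopy found above. This changes only values in $(-r,r)$ and keeps them in that interval, so by \eqref{eq:gap} the hypothesis of Lemma \ref{lem:shear} holds throughout. We obtain a deformation of $\Pi$, through coverings with regular real part, to a covering $\Pi''$ for which $\re\Pi''$ and $\phi$ have the same signs along every $c_i$. Both functions increase along the same horizontal curves. Their convex combinations can thus be singular only at the $c_i$, where they restrict to convex combinations of regular functions with equal signs. So they are all regular, which completes the deformation.
\end{proof}

\subsection{Removing the bubbles (Step 3)}

\begin{proposition}\label{prop:twosides}
There is a polynomial $R(z,w,t)$, monic in $z$, such that $\im R(\cdot,\cdot,t)$ is regular on $\C\times B$ for small $t\neq0$. The closure of $\{\im R\leq0\}$ is isotopic to $W$ for $t>0$ and is a ball for $t<0$.
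\end{proposition}

\begin{proof}
Before choosing $\kappa$, fix $w_*\in B$ at which no $q_k$ vanishes. Near $w_*$ the critical points of $Q$ are simple, because $\zeta_k=0$ implies $\zeta_l=\kappa q_l+O(\kappa^2)\neq0$ for $l>k$. Also, no $\re\zeta_k$ vanishes on the vertical segment from $\delta_i'$ to the real axis. After a tiny shift given by Lemma \ref{lem:shear}, the numbers $\re\delta_i'(w_*)$ are distinct. Let $O$ be a small ball around $w_*$ over which all of this holds.

Choose $\beta:B\to[0,1]$ equal to $1$ outside $O$ and positive except for a non-degenerate zero at $w_*$. Put $\beta_\tau=1-\tau+\tau\beta$. Lemma \ref{lem:shear}, applied to $\rmi\Pi'$, and Lemma \ref{lem:unif} give a path of families of monic polynomials $P_\tau$ with critical values $\re\delta_i'+\rmi\beta_\tau\im\delta_i'$. Extend the path $(P_\tau,q,\beta_\tau)$ by a short segment to polynomial data $(P,q,\beta)$ that are $C^2$-close to its end point and have the same $1$-jets at $w_*$. The $q_k$ remain real, so the critical values of $Q$ remain real.

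Consider $\im Q\circ P-t\beta$ along this path, for small $t\neq0$. Over $B\setminus O$ it is regular. Indeed, it does not vanish at preimages of critical points of $Q$, and at the critical points of $P$ the estimate following \eqref{eq:onDelta} applies. Over $O$ all critical points $c(w)$ of $Q\circ P$ are simple. The imaginary part of each critical value is either identically zero or comparable to $\pm\beta$. Hence
\begin{equation}\label{eq:node}
w\longmapsto\im Q\circ P(c(w),w)-t\beta(w)
\end{equation}
has a constant sign $\epsilon_c^\pm$ for $\pm t>0$, except that from $\tau=1$ on it has a non-degenerate zero at $w_*$.

For the polynomial data set
\[
R=Q\circ P-\rmi t\beta+\rmi t^{2\nu}H_1(z)+\rmi t^{2\nu+1}H_2(z).
\]
Here $(H_1,H_2)$ are the Lagrange polynomials that take a prescribed value $(\pm1,0)$ or $(0,\pm1)$ at each point $c(w_*)$. Their degrees are smaller than that of $Q\circ P$, so $R$ is monic.

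A positive semialgebraic function of small $t\neq0$ is bounded below by a power of $|t|$ \cite[\S2.6]{bcr}. So for large $\nu$ the new terms do not affect regularity over $B\setminus O$. Over $O$ the perturbed function \eqref{eq:node} has a unique extremum near $w_*$, with value
\[
t^{2\nu}H_1(c(w_*))+t^{2\nu+1}H_2(c(w_*))+O(t^{4\nu-1}).
\]
We can prescribe the sign of this value independently for each $c$ and each sign of $t$. If it is always $\epsilon_c^\pm$, the path of data gives an isotopy to the domains of Proposition \ref{prop:cut}. Reversing it at $c$ passes through a Morse singularity of the form $\pm(\re z^2+|w|^2)$. This adds a tube between the two sheets near $c(w_*)$.

Consider the graph whose vertices are the boundary components before any reversal and whose edges are these possible tubes. By the maximum principle every component reaches infinity in some fibre, so it meets every fibre. Over $w_*$ all critical values of $Q\circ P$ are real, so the preimage of $\R$ is a connected graph with vertices $c(w_*)$. Our graph is therefore connected. For each sign of $t$ choose a forest in it as in Lemma \ref{lem:tubes}, regarding a union of balls as one ball with bubbles.
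\end{proof}

\subsection{Restoring the symmetry (Step 4)}

\begin{proposition}\label{prop:even}
There is a polynomial $G(z,w,t)$, monic of even degree in $z$, with $G(-z,-w,-t)=G(z,w,t)$ and the following property. For small $t>0$ the function $\im G$ is regular on $\C\times B$, and the closure of $\{\im G\leq0\}$ is isotopic to $W$.
\end{proposition}

\begin{proof}
Let $d$ be the degree of $R$ in $z$. Write $R=R_{\rm ev}+R_{\rm odd}$ according to parity under $(w,t)\mapsto(-w,-t)$. For a large integer $\nu$ put
\[
\vartheta=1-\langle w,w_*\rangle^2-t\langle w,w_*\rangle,\qquad a=1+\rmi t^2\vartheta,\qquad\tau=t^{2\nu},\qquad\zeta=\frac{z^2-a}{\tau}.
\]
Let $b$ be the Taylor polynomial of order $\nu$ of $a^{-1/2}$ at $a=1$, and define
\[
G=\tau^d\bigl(R_{\rm ev}(\zeta,w,t)+bzR_{\rm odd}(\zeta,w,t)\bigr).
\]
This is an even polynomial, monic of degree $2d$. Fix a large constant $A$. There are three regions.
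\begin{itemize}
\item On the two discs $|\zeta|\leq A$ we have $bz=\pm1+O(\tau)$. Hence $\tau^{-d}G=R(\zeta,\pm w,\pm t)+O(\tau)$ in $C^1$. For large $\nu$ the error does not affect regularity, by the semialgebraic lower bound.
\item Where $|\zeta|\geq A$ and $|z|\geq1/2$, we have $\tau^{-d}G=\zeta^d(1+O(1/A))$, and the same bound holds for the derivative $\zeta\partial_\zeta$ of the relative error. The zero set is a small perturbation of the rays $\im\zeta^d=0$.
\item Where $|z|\leq1/2$, we have $G=(z^2-a)^d+O(\tau)$. There is one critical point, and the imaginary part of its critical value is $(-1)^dd\,t^2(\vartheta+O(t^4))$ in $C^2(B)$.
\end{itemize}

Suppose first that $\vartheta$ is replaced by $1$. On the line $\{z^2\in-a[0,\infty)\}$ we have $G=(z^2-a)^d(1+O(\tau))$, so $\im G\neq0$ there. These lines close up to a hypersphere that splits $S^m$ into two balls. On each side $\zeta$ is a coordinate, and the zero set is isotopic to that of $\im R(\zeta,w,t)$ on one side and to that of $\im R(\zeta,-w,-t)$ on the other. By Proposition \ref{prop:twosides} we obtain $W$ with one bubble.

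Now deform $1$ linearly to $\vartheta$. For $t>0$ the set $\{\vartheta\leq0\}$ is a single small ball around $w_*$. So exactly one Morse singularity occurs, near $z=0$. It adds a tube between the two sides, and Lemma \ref{lem:tubes} applies.
\end{proof}

\section{Isolated critical points}\label{sec:proof}

Let $d$ now denote the even degree of $G$ in $z$. Choose $A$ so that for $|\zeta|\geq A$ and small $t$ the function $G(\zeta,w,t)/\zeta^d-1$ and its angular derivative are very small on $B$. By semialgebraicity there is an integer $L$ such that
\begin{equation}\label{eq:margin}
|\im G|+|\nabla_{\zeta,w}\im G|\geq t^L\qquad\text{on }\{|\zeta|\leq A\}\times B
\end{equation}
for small $t>0$, the gradient being taken along $\C\times B$. Take an odd integer $e$ larger than $L+1$ and than the total degree of $G$, and put
\[
\Phi(z,w)=|w|^{ed}\,G\left(\frac z{|w|^e},\frac w{|w|},|w|\right).
\]
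A monomial $z^kw^\alpha t^l$ of $G$ becomes $z^kw^\alpha|w|^{e(d-k)-|\alpha|+l}$. The last exponent is non-negative, and it is even because $k+|\alpha|+l$ is even. So $\Phi$ is a polynomial. Give $z$ and $\bar z$ the weight $e$, and each $w_j$ the weight $1$. All monomials of $\Phi$ have weight at least $ed$.

\begin{lemma}\label{lem:link}
Let $u=\im\Phi+E$, where $E$ is a real polynomial all of whose monomials have weight at least $ed+e-1$. Then $|\nabla u(x)|\geq c|x|^{ed+L}$ near the origin for some $c>0$, and the link of $u$ is isotopic to $W$.
\end{lemma}

\begin{proof}
Write $r=|w|$. In the horn $|z|\leq Ar^e$ use the coordinates $\zeta=z/r^e$ and $\omega=w/r$. There
\[
r^{-ed}u=\im G(\zeta,\omega,r)+O(r^{e-1})
\]
in $C^1$ with respect to $(\zeta,\omega)$. The part of the sphere $S_\rho^{n-1}$ inside the horn is a graph $r=\rho(1+O(\rho^{2e-2}))$ over $\{|\zeta|\leq A\}\times B$. By \eqref{eq:margin}, the linear homotopy on this part from $r^{-ed}u$ to $\im G(\zeta,\omega,\rho)$ is regular.

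Outside the horn we have $r\leq|z|^{1/e}$. Hence $E$ and its derivative in $\theta=\arg z$ are $O(|z|^{d+1-1/e})$. So $|z|^{-d}u$ is close to $\sin d\theta$, together with its $\theta$-derivative. This part of the sphere is a copy of $S^1\times D$, and the zero set in it consists of $2d$ graphs over $D$. The link is therefore the closure of $\{\im G(\cdot,\cdot,\rho)\leq0\}$, which is isotopic to $W$.

In both regions these estimates give $|u|+|\nabla u|\geq c|x|^{ed+L}$. An analytic function vanishing at the origin satisfies $|u|\leq C|x||\nabla u|$ near it \cite{bl}, and the gradient bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Phi=\sum_ka_k(w)z^k$ and set
\[
u=\im\sum_k\sum_{j\geq0}\frac{(-1)^j\,k!}{4^j\,j!\,(k+j)!}\,|z|^{2j}z^k\,\Delta_w^ja_k(w).
\]
The sum is finite. It is harmonic because $\Delta_z(|z|^{2j}z^k)=4j(j+k)|z|^{2j-2}z^k$. The terms with $j=0$ give $\im\Phi$, and all others have weight at least $ed+2e-2$. The origin is a critical point, since there are no constant or linear terms. Lemma \ref{lem:link} completes the proof.
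\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thm:main}, Lemma \ref{lem:cone} and the maximum principle.

\section{Other elliptic operators}\label{sec:elliptic}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Construct $\Phi$ for $W=\{\varphi\leq0\}$. Choose linear coordinates in which the principal part of $\mathcal L$ at the origin is $\Delta$. Let $\mathsf A(w)$ be the $2\times2$ block of its principal symbol that belongs to $z$, evaluated at $(0,w)$. Replace $z$ by $\mathsf A(w)^{-1/2}z$. Then $\mathcal L=\Delta_z+\mathcal L'$, where the coefficients of the second $z$-derivatives in $\mathcal L'$ vanish along $z=0$.

On formal power series, $\mathcal L'$ lowers weights by at most $e+1$. The operator $\Delta_z$ has the right inverse
\[
J(z^a\bar z^bw^\alpha)=\frac{z^{a+1}\bar z^{b+1}w^\alpha}{4(a+1)(b+1)},
\]
which raises weights by $2e$. Hence $\sum_{j\geq0}(-J\mathcal L')^j\im\Phi$ is a formal solution, and its terms with $j\geq1$ have weight at least $ed+e-1$. Put $k=ed+L+1$. A sufficiently long truncation $p$ of this series satisfies the hypothesis of Lemma \ref{lem:link}, and the $k$-jet of $\mathcal Lp$ vanishes at the origin.

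Let $\mathcal X_k$ be the space of $C^{k,1/2}$ functions on the closed unit ball whose $k$-jet vanishes at the origin. The map $\Delta:\mathcal X_{k+2}\to\mathcal X_k$ has a bounded right inverse: solve the Dirichlet problem and subtract the Taylor polynomial of degree $k+2$, which is harmonic. After rescaling a small ball to unit size, $\mathcal L$ is close to $\Delta$ in operator norm, so it is also surjective. We obtain $v$ with vanishing $(k+2)$-jet and $\mathcal Lv=-\mathcal Lp$.

The solution $u=p+v$ is smooth by elliptic regularity. Since $|\nabla p|\geq c|x|^{k-1}$, its critical point is isolated. By the Kuiper--Kuo theorem \cite{kuo}, this inequality also implies that every $C^k$ function with the same $k$-jet as $p$ is topologically equivalent to $p$. Finally, $p$ is equivalent to the given cone by Lemma \ref{lem:cone}.
\end{proof}

\end{document}
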